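\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}

\title{Energy and Invariant Measure in Discretizations\\
of the Nonholonomic Chaplygin Sphere Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
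Fedorov's discretization of the $n$-dimensional Chaplygin sphere keeps the momentum
integrals and loses the energy. Retaining his discrete Lagrangian, we give an explicit
algebraic discrete constraint for which the discrete Lagrange--d'Alembert map preserves
the momentum integrals and the exact energy, for every $n$ and every mass tensor.
The new constraint is not right-invariant, and we prove that this is necessary.
Unless the mass tensor is scalar, no right-invariant model with the natural symmetries,
Fedorov's included, has an energy integral or an invariant measure. For a triaxial ball
in $\R^3$ these models have no additional analytic integral at all.
We then consider the case of vertical momentum, where Fedorov's map does have an energy
integral, and show that in general it still has no invariant measure.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 37J60; 37J35; 70H45

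\section{Introduction}

A balanced, dynamically asymmetric ball rolling on a plane conserves its energy, its
angular momentum about the contact point, and a smooth measure \cite{Chapl}.
All three properties survive in $\R^n$ \cite{FK}. It is natural to ask which of them can be
carried over to discrete time by the discrete Lagrange--d'Alembert principle of
Cort\'es and Mart\'{\i}nez \cite{CM}.

Fedorov \cite{Fed} combined the Moser--Veselov Lagrangian \cite{MV} with a right-invariant
discrete constraint and obtained, for every $n$, a map that preserves the momentum integrals
but not the energy. He left three questions open.
\begin{enumerate}\itemsep=0pt
\item[1)] Does this map have some other integral that tends to the energy in the continuous limit?
\item[2)] Do discrete LR systems, which have a left-invariant Lagrangian and a right-invariant
constraint, preserve an energy or a measure?
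\item[3)] For $n=3$ and vertical momentum the map acts on a family of elliptic curves.
Is it integrable there, in the sense of having an invariant measure?
\end{enumerate}

Several ways of conserving the energy of a discrete nonholonomic system are known.
One can make the time step an unknown \cite{Cort}, or replace the variational principle by
discrete gradients \cite{CFHM}. The integrator of Ferraro, Iglesias and Mart\'{\i}n de Diego
\cite{FIM} replaces the discrete constraint by a reflection of the momentum, and is proved there
to conserve the energy for bi-invariant metrics. Within the scheme of \cite{CM}, Fedorov and Zenkov
\cite{FZ} found energy-preserving models of the Suslov problem and the Chaplygin sleigh,
whose constraints are left-invariant. For the Chaplygin ball in $\R^3$, Tsiganov \cite{Ts}
obtained non-variational maps with all the integrals by adding divisors on a genus two curve.
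This construction rests on Chaplygin's separation of variables and change of time.
For systems that become Hamiltonian after a change of time, Garc\'{\i}a-Naranjo and
Vermeeren \cite{GV} preserve a measure up to any order in the step.

{\bf Contents of the paper.}
Sections 2 and 3 recall the continuous problem and derive the discrete equations for an
arbitrary constraint. In Section 4 we construct a constraint for which the
Moser--Veselov Lagrangian gives a second-order map, with fixed time step, that preserves the momenta
\emph{and the energy} in every dimension (Theorem~\ref{T1}). This removes the exception
from the main result of \cite{Fed}.

In Section 5 we answer question 1 in the negative for every non-scalar mass tensor. The same
proof settles question 2 for all symmetric LR models of the ball (Theorem~\ref{T2}).
The obstruction is a family of periodic rolling motions along which volume is contracted.
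Section 6 gives a negative answer to question 3, apart from finitely many values of one parameter
(Theorem~\ref{T3}).

\section{The rolling ball in $\R^n$}

Let $n\ge3$. We write $\langle X,Y\rangle=-\frac12\tr XY$ on $so(n)$ and
$a\wedge b=ab^T-ba^T$, so that $\langle X,a\wedge b\rangle=a\cdot Xb$.
The ball has mass $m$, radius $\rho$, and mass tensor $J=\diag(J_1,\dots,J_n)$ with $J_i>0$. Put
\[
I\omega=J\omega+\omega J,\qquad D=m\rho^2>0 .
\]
Let $e$ be the vertical unit vector in space, $R\in SO(n)$ the orientation of the ball, and
$r\in e^\perp$ the horizontal position of its center. In the body frame we have
$\omega=R^T\dot R$ and $\gamma=R^Te$. The Lagrangian is
$\frac12\langle I\omega,\omega\rangle+\frac m2|\dot r|^2$, and the rolling condition is
$\dot r=\rho R\omega\gamma$. (The opposite sign used in \cite{Fed} amounts to $r\mapsto-r$.)

According to \cite{FK}, the reduced equations are
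\begin{equation}\label{cont}
\dot K=[K,\omega],\qquad \dot\gamma=-\omega\gamma,\qquad
K=\cA(\gamma)\omega:=I\omega+D(\omega\gamma)\wedge\gamma .
\end{equation}
They preserve the measure $(\det\cA)^{-1/2}dK\,d\gamma$ and the energy
\begin{equation}\label{E}
E(K,\gamma)=\tfrac12\langle K,\cA(\gamma)^{-1}K\rangle .
\end{equation}
They also preserve the \emph{momentum integrals}, that is, the functions invariant under
$(K,\gamma)\mapsto(gKg^T,g\gamma)$, $g\in SO(n)$. Examples are $\tr K^{2s}$ and
$\gamma\cdot K^{2s}\gamma$. The orbits of this action will be called \emph{momentum levels}.

\section{Discrete Lagrange--d'Alembert equations of the ball}

For a sequence $(R_k,r_k)$ put $\Omega_k=R_k^TR_{k+1}$ and $\gamma_k=R_k^Te$.
We consider discrete Lagrangians and constraints of the form
\begin{equation}\label{model}
\mathbb L=\ell(\Omega_k)+\frac m2|r_{k+1}-r_k|^2,\qquad
r_{k+1}-r_k=\rho R_k\,c(\Omega_k,\gamma_k).
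\end{equation}
Here $\ell$ and $c$ are smooth for $\Omega$ near the identity, and
\begin{equation}\label{consist}
\ell(e^\omega)=\tfrac12\langle I\omega,\omega\rangle+O(|\omega|^3),\qquad
c(e^\omega,\gamma)=\omega\gamma+O(|\omega|^2),\qquad c\perp\gamma .
\end{equation}
Define $\mu(\Omega)\in so(n)$ by
$\langle\mu(\Omega),\xi\rangle=\frac d{dt}\ell(e^{t\xi}\Omega)|_{t=0}$, and put
\begin{equation}\label{K}
K_k=\mu(\Omega_k)+D\,c(\Omega_k,\gamma_k)\wedge\gamma_k .
\end{equation}

The principle of \cite{CM} requires the action sum to be stationary under the variations
$\delta R_k=\xi R_k$, $\delta r_k=\rho\,\xi e$, $\xi\in so(n)$. Such a variation changes the sum by
$\langle R_{k-1}K_{k-1}R_{k-1}^T-R_kK_kR_k^T,\xi\rangle$. So the discrete equations say that
$\bK=R_kK_kR_k^T$ does not depend on $k$. Equivalently, they define the map
\begin{equation}\label{C}
\cC:\qquad K_{k+1}=\Omega_k^TK_k\Omega_k,\qquad \gamma_{k+1}=\Omega_k^T\gamma_k ,
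\end{equation}
where $\Omega_k$ is found from \eqref{K}. Every such map preserves the momentum integrals.

By \eqref{consist}, the right-hand side of \eqref{K} is $\cA(\gamma)\omega+O(|\omega|^2)$ at
$\Omega=e^\omega$. Hence, for small $\varepsilon_0$, equation \eqref{K} has a unique solution
$\Omega(K,\gamma)$ near the identity on the invariant domain
\[
U_{\varepsilon_0}=\{|K|<\varepsilon_0\}\times S^{n-1}.
\]
Unless stated otherwise, $\cC$ means this branch, which is a diffeomorphism of $U_{\varepsilon_0}$.
The time step is absorbed in $K$: a step of length $\varepsilon$ is the map $\cC_\varepsilon$
given by \eqref{C} with $\Omega_k=\Omega(\varepsilon K_k,\gamma_k)$.

{\bf Fedorov's model.} In our normalization the map of \cite{Fed} corresponds to
\begin{equation}\label{MV}
\ell(\Omega)=\tr(J-J\Omega),\qquad \mu(\Omega)=\Omega J-J\Omega^T,
\end{equation}
which is the Moser--Veselov Lagrangian, together with the constraint
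\begin{equation}\label{cF}
c(\Omega,\gamma)=\tfrac12(\Omega-\Omega^T)\gamma .
\end{equation}

\section{A discretization that preserves the energy}

In this section $\ell$ is given by \eqref{MV}. We drop the index $k$ and mark the end of a step
by a tilde:
\[
M=\Omega J-J\Omega^T,\qquad \tilde M=\Omega^TM\Omega=J\Omega-\Omega^TJ,\qquad
\tilde\gamma=\Omega^T\gamma .
\]
We start with two identities. The first is the conservation of energy for the discrete
Euler top \cite{MV}.

\begin{lemma}\label{L1}
For every $\Omega\in SO(n)$ we have $\langle M,I^{-1}M\rangle=\langle\tilde M,I^{-1}\tilde M\rangle$.
\end{lemma}

\begin{proof}
Directly from the definitions,
\begin{equation}\label{pm}
M+\tilde M=I(\Omega-\Omega^T),\qquad M-\tilde M=[\Omega+\Omega^T,J].
\end{equation}
So the difference of the two sides is
$\langle[\Omega+\Omega^T,J],\Omega-\Omega^T\rangle
=-\frac12\tr\bigl(J[\Omega-\Omega^T,\Omega+\Omega^T]\bigr)=0$.
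\end{proof}

The second identity splits the kinetic energy into a rolling part and a slipping part.
For a unit vector $\gamma$ define the matrix $G(\gamma)$ by
$G(\gamma)v=v+D\,\bigl(I^{-1}(v\wedge\gamma)\bigr)\gamma$, that is,
\begin{equation}\label{G}
G_{ij}=\delta_{ij}\Bigl(1+D\sum_l\frac{\gamma_l^2}{J_i+J_l}\Bigr)-\frac{D\gamma_i\gamma_j}{J_i+J_j}.
\end{equation}
It is symmetric, fixes $\gamma$, and is positive definite because
$v\cdot Gv=|v|^2+D\langle v\wedge\gamma,I^{-1}(v\wedge\gamma)\rangle$.

\begin{lemma}\label{L2}
Let $M\in so(n)$ and $c\perp\gamma$ be arbitrary. Put $K=M+Dc\wedge\gamma$ and
$w=c-(I^{-1}M)\gamma$. Then
\begin{equation}\label{split}
\tfrac12\langle M,I^{-1}M\rangle+\tfrac D2|c|^2=E(K,\gamma)+\tfrac D2\bigl|G(\gamma)^{-1/2}w\bigr|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $K$ and $\gamma$, and substitute $M=K-Dc\wedge\gamma$. The left-hand side becomes a quadratic
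function of $c\in\gamma^\perp$ with gradient $Dw$ and Hessian $DG$. It therefore equals its minimum
plus $\frac D2w\cdot G^{-1}w$. At the minimum $c=\omega\gamma$ with $\omega=I^{-1}M$. Then
$K=\cA\omega$, and the value is
$\frac12\langle I\omega,\omega\rangle+\frac D2|\omega\gamma|^2=E$.
\end{proof}

{\bf The discrete constraint.}
The vector $w$ measures the slip of the contact point. The lemmas suggest that the slips at the two
ends of a step should be made opposite, after each has been weighted by its own matrix $G^{-1/2}$.
Written in the body frame at the start of the step, the two rolling velocities and the two weights are
\begin{gather*}
u=(I^{-1}M)\gamma,\qquad \tilde u=\Omega\,(I^{-1}\tilde M)\tilde\gamma,\\
W=G(\gamma)^{-1/2},\qquad \tilde W=\Omega\,G(\tilde\gamma)^{-1/2}\,\Omega^T .
\end{gather*}
The condition $W(c-u)=-\tilde W(c-\tilde u)$ is linear in $c$, and its solution is
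\begin{equation}\label{new}
c(\Omega,\gamma)=(W+\tilde W)^{-1}\bigl(Wu+\tilde W\tilde u\bigr).
\end{equation}
Both $W$ and $\tilde W$ are positive definite and fix $\gamma$, while $u,\tilde u\perp\gamma$.
Hence $c$ is horizontal, and it is an algebraic, real-analytic function on all of
$SO(n)\times S^{n-1}$. Since $u$ and $\tilde u$ both equal $\omega\gamma+O(|\omega|^2)$
at $\Omega=e^\omega$, condition \eqref{consist} holds.

\begin{theorem}\label{T1}
For every $n\ge3$, every $J$ and every $D>0$, the discrete Lagrange--d'Alembert map $\cC$
defined by \eqref{MV} and \eqref{new} has the following properties.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] Each of its branches preserves all the momentum integrals and the energy \eqref{E}
of the continuous problem.
\item[\rm(b)] The map $\cC_\varepsilon$ satisfies $\cC_{-\varepsilon}=\cC_\varepsilon^{-1}$ and
approximates the flow of \eqref{cont} with order at least two.
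\end{enumerate}
\end{theorem}

In particular, for $n=3$ every discrete trajectory stays on a common level of the four classical
integrals.

\begin{proof}
(a) By \eqref{K} and \eqref{C},
\[
K=M+Dc\wedge\gamma,\qquad \tilde K=\tilde M+D(\Omega^Tc)\wedge\tilde\gamma .
\]
Apply Lemma~\ref{L2} to the triples $(M,c,\gamma)$ and $(\tilde M,\Omega^Tc,\tilde\gamma)$.
The left-hand sides of \eqref{split} agree by Lemma~\ref{L1}. The slips are $c-u$ and
$\Omega^T(c-\tilde u)$. Therefore
\[
E(\tilde K,\tilde\gamma)-E(K,\gamma)=\tfrac D2\bigl(|W(c-u)|^2-|\tilde W(c-\tilde u)|^2\bigr)=0 .
\]

(b) Replace $(\Omega,\gamma)$ by $(\Omega^T,\tilde\gamma)$. Then $(M,\tilde M)$ becomes
$(-\tilde M,-M)$, the pair $(u,\tilde u)$ becomes $(-\Omega^T\tilde u,-\Omega^Tu)$, and $(W,\tilde W)$
becomes $(\Omega^T\tilde W\Omega,\Omega^TW\Omega)$. So $c$ becomes $-\Omega^Tc$ and $K$ becomes
$-\tilde K$. This means that $\Omega(-\tilde K,\tilde\gamma)=\Omega(K,\gamma)^T$, whence
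$\cC_{-\varepsilon}=\cC_\varepsilon^{-1}$. The method is consistent with \eqref{cont} because
$\Omega(\varepsilon K,\gamma)=1+\varepsilon\cA^{-1}K+O(\varepsilon^2)$. A consistent symmetric
one-step method has even order \cite[Section~II.3]{HLW}.
\end{proof}

\begin{remark}
If $J$ is scalar, then $u=\tilde u$ and \eqref{new} reduces to Fedorov's constraint \eqref{cF}.
The same happens for any $J$ when the ball rolls in one of its principal planes.
Two earlier constructions are close in spirit. The idea of reversing the slip to save the energy
appears in \cite{FIM}, where the reversal is a jump at a node and no discrete constraint is imposed.
By \eqref{pm}, the constraint of \cite{FZ} for the three-dimensional Suslov problem also makes the
slips at the two ends of a step opposite. No weights are needed there, since the
analog of $G$ is constant.
\end{remark}

\section{Discrete LR models and their steady rolling motions}

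Unlike \eqref{cF}, the constraint \eqref{new} involves the mass distribution. We now show that
some such dependence is necessary. Call \eqref{model} a \emph{symmetric LR model} if, besides
\eqref{consist},
\begin{align}
&\ell(\Omega^T)=\ell(\Omega),&&\ell(g\Omega g^T)=\ell(\Omega)
&&\text{for all } g\in O(n)\text{ with } gJ=Jg,\label{symL}\\
&c(\Omega^T,\gamma)=-c(\Omega,\gamma),&&c(g\Omega g^T,g\gamma)=g\,c(\Omega,\gamma)
&&\text{for all } g\in O(n).\label{symR}
\end{align}
The first conditions in the two lines express reversibility. The second condition in \eqref{symL} says
that $\ell$ has the symmetries of the body. The second condition in \eqref{symR} says that the
constraint is right-invariant, $r_{k+1}-r_k=\rho\,c(R_{k+1}R_k^T,e)$, and favors no horizontal
direction. Fedorov's model belongs to this class. So do the models obtained by replacing $\omega$ with
$\log\Omega$, or with the suitably scaled Cayley transform of $\Omega$.

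\begin{theorem}\label{T2}
Let $\cC$ be the map of a symmetric LR model, with $n\ge3$ and $J$ not scalar.
Then the following holds on $U_\varepsilon$ for every $\varepsilon\in(0,\varepsilon_0]$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $\cC$ has no invariant measure with a continuous positive density.
\item[\rm(b)] $\cC$ has no smooth first integral of the form $H=E+O(|K|^3)$.
\item[\rm(c)] Let $n=3$ and let $J_1,J_2,J_3$ be distinct. There are momentum levels, accumulating
at $K=0$, on each of which an open set of trajectories converges to periodic steady rolling motions.
Every real-analytic first integral of $\cC$ is a momentum integral.
\end{enumerate}
If $J$ is scalar, then $\cC$ preserves both $E$ and $dK\,d\gamma$.
\end{theorem}

We work in the space frame. For fixed $\bK$ a step is the map $F\colon R\mapsto\tilde R$ of
$SO(n)$ defined by
\begin{equation}\label{Phi}
\Phi(R,\tilde R):=R\,\mu(R^T\tilde R)R^T+D\,c(\tilde RR^T,e)\wedge e=\bK .
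\end{equation}
The map $(\bK,R)\mapsto(\bK,F(R))$ covers $\cC$ under the projection
$(\bK,R)\mapsto(R^T\bK R,R^Te)$, and it commutes with the group $SO(n-1)$ acting on the fibers.
The measure $d\bK\,dR$, where $dR$ is the Haar measure, projects to $dK\,d\gamma$.
So \emph{$F$ and $\cC$ have the same Jacobian}.

If $J$ is scalar, then $\Phi$ depends only on $\tilde RR^T$, so $F$ is a translation. In this case $E$
is a momentum integral. This proves the last assertion of the theorem.

From now on $J$ is not scalar. We number the axes so that $J_1<J_2$, and so that $J_1<J_2<J_3$ if
$J$ has at least three distinct eigenvalues.

{\bf Steady rolling.}
Choose the space frame with $e=e_1$. Put $Z=e_2\wedge e_1$ and $\lambda=J_1+J_2$. We also write $Z$ for
its restriction $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to the plane
$\R^2=\operatorname{span}(e_1,e_2)$. Let $S_a$ be the reflection $e_a\mapsto-e_a$.
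Conditions \eqref{symL} and \eqref{symR} give
\begin{equation}\label{sym}
\Phi(\tilde R,R)=-\Phi(R,\tilde R),\qquad
\Phi(S_aRS_a,S_a\tilde RS_a)=S_a\Phi(R,\tilde R)S_a,\quad a\ge2 ,
\end{equation}
and these identities hold for each of the two terms of $\Phi$ separately. Consider the step
\begin{equation}\label{step}
R=e^{(\varphi-\theta/2)Z},\qquad \tilde R=e^{(\varphi+\theta/2)Z}.
\end{equation}
Both terms of $\Phi$ commute with $S_3,\dots,S_n$, so they are multiples of $Z$. They are then
independent of $\varphi$, and we get $\Phi=\kappa(\theta)Z$ with
$\kappa=(\lambda+D)\theta+O(\theta^3)$. Thus, for $\bK=\kappa(\theta)Z$, the map $F$ rotates the circle
$\{e^{\varphi Z}\}$ through the angle $\theta$. This motion is the rolling of the ball along a straight
line.

{\bf Linearization.}
Put $P(R,\tilde R)\xi=\frac d{dt}\Phi(R,e^{t\xi}\tilde R)|_{t=0}$. By the first identity in
\eqref{sym}, the derivative of $F$ in the right trivialization is $P(R,\tilde R)^{-1}P(\tilde R,R)$.
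For the step \eqref{step} we write $P(\varphi,\theta)$, so that the derivative is
\begin{equation}\label{dF}
L(\varphi)=P(\varphi,\theta)^{-1}P(\varphi,-\theta).
\end{equation}
The first term of $\Phi$ is equivariant under left translations, and the second depends only on
$\tilde RR^T$. Hence, for some operators $P'$, $P''$,
\begin{equation}\label{struct}
P(\varphi,\theta)=\Ad_{e^{\varphi Z}}P'(\theta)\Ad_{e^{-\varphi Z}}+P''(\theta),\qquad
P(-\varphi,-\theta)=\Ad_{S_2}P(\varphi,\theta)\Ad_{S_2}.
\end{equation}
The operators $P'$ and $P''$ commute with $\Ad_{S_3},\dots,\Ad_{S_n}$. They therefore preserve each of
the subspaces
\[
\R Z,\qquad \R\,e_a\wedge e_b,\qquad V_a=\{y\wedge e_a:\ y\in\R^2\},\qquad a,b\ge3 .
\]
On the one-dimensional subspaces, \eqref{struct} shows that $P$ is independent of $\varphi$ and even in
$\theta$, so $L=1$ there. We identify $V_a$ with $\R^2$ and denote the corresponding blocks by $P_a$
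and $L_a$. Put
\[
N(\varphi)=e^{\varphi Z}\diag(J_1,J_2)e^{-\varphi Z},\qquad
\cA_a(\varphi)=N+J_a+De_1e_1^T,\qquad B=\diag(\lambda+D,\lambda).
\]

\begin{lemma}\label{L3}
We have $P_a=\cA_a-\frac\theta2BZ+O(\theta^2)$. Moreover, for small $\theta$ there is an exact
representation
\begin{equation}\label{det}
\det P_a(\varphi,\theta)=\alpha_a(\theta)+\beta_a(\theta)\cos\bigl(2\varphi-\psi_a(\theta)\bigr),
\end{equation}
in which $\alpha_a>\beta_a>0$ are even functions, $\psi_a$ is odd, and $\psi_a=\theta/2+O(\theta^3)$.
\end{lemma}

\begin{proof}
Write a general step as $R=e^{-x/2}Q$, $\tilde R=e^{x/2}Q$. By \eqref{sym}, $\Phi$ is odd in $x$. So
\[
\Phi=(I_Q+\Pi)x+O(|x|^3),\qquad I_Q=\Ad_QI\Ad_Q^{-1},\qquad \Pi x=D(xe_1)\wedge e_1 .
\]
Take $x=\theta Z$ and $Q=e^{\varphi Z}$, so that $I_QZ=\lambda Z$. A variation
$\delta Q\,Q^{-1}=\eta$ gives
\begin{equation}\label{dI}
(\delta I_Q)Z=[\eta,I_QZ]-I_Q[\eta,Z]=(I_Q-\lambda)[Z,\eta].
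\end{equation}
If $R$ is fixed and $\delta\tilde R\,\tilde R^{-1}=\xi$, then
$\delta x=\xi-\frac\theta2[Z,\xi]+O(\theta^2)$ and $\eta=\xi/2+O(\theta)$. Consequently
\[
P\xi=(I_Q+\Pi)\xi-\tfrac\theta2(\lambda+\Pi)[Z,\xi]+O(\theta^2).
\]
On $V_a$ the operators $I_Q$, $\Pi$ and $[Z,\cdot\,]$ act as $N+J_a$, $De_1e_1^T$ and $Z$.
This proves the first assertion.

Put $\beta=D(J_2-J_1)/2>0$. Since $DN_{22}=D\lambda/2+\beta\cos2\varphi$ and
$DN_{12}=-\beta\sin2\varphi$, we obtain
\begin{equation}\label{detA}
\det\cA_a=(J_1+J_a)(J_2+J_a)+D(J_a+\lambda/2)+\beta\cos2\varphi
\end{equation}
and
\[
\det P_a=\det\cA_a-\tfrac\theta2DN_{12}+O(\theta^2)=\det\cA_a+\tfrac\theta2\beta\sin2\varphi+O(\theta^2).
\]
On the other hand, the first formula in \eqref{struct} shows that $\det P_a$ is exactly a linear
combination of $1$, $\cos2\varphi$ and $\sin2\varphi$. By the second formula, the first two coefficients
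are even in $\theta$ and the third is odd. This gives \eqref{det}. The inequality $\alpha_a>\beta_a$
follows from $\det\cA_a>0$.
\end{proof}

Thus the numerator and the denominator of $\det L_a$ are translates of one function. The translation in
$\varphi$ is about \emph{half} a step, so their quotient does not telescope along a trajectory.
To see the effect of this, take
\[
\theta=\pi/j,\qquad \varphi_*=-\pi/(4j),\qquad j\text{ even}.
\]
The trajectory whose first step has $\varphi=\varphi_*$ is periodic with period $2j$. As $L_a$ is
$\pi$-periodic, the derivative of $F^{2j}$ on $V_a$ is $\cM_a^2$, where
\[
\cM_a=L_a(\varphi_*+(j-1)\theta)\cdots L_a(\varphi_*+\theta)L_a(\varphi_*).
\]

\begin{proposition}\label{P1}
For all large even $j$ and all $a\ge3$ we have $0<\det\cM_a<1$.
\end{proposition}

\begin{proof}
Write $\alpha_a+\beta_a\cos\chi=\mathrm{const}\cdot|1+se^{i\chi}|^2$ with $0<s<1$. For even $j$,
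\[
\prod_{k=0}^{j-1}\bigl|1+se^{i(\chi+2\pi k/j)}\bigr|^2=\bigl|1-s^je^{ij\chi}\bigr|^2
=1+s^{2j}-2s^j\cos j\chi .
\]
Apply this with $\chi=2\varphi_*\pm\psi_a$. By \eqref{dF} and \eqref{det},
\begin{equation}\label{mon}
\det\cM_a=\frac{1+s^{2j}-2s^j\sin j\psi_a}{1+s^{2j}+2s^j\sin j\psi_a}.
\end{equation}
It remains to note that $j\psi_a\to\pi/2$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
An invariant continuous positive density would force the Jacobian of $\cC^{2j}$ to have absolute value
$1$ at each of its fixed points. The periodic orbits above lie in $U_\varepsilon$ for large $j$, and their
Jacobian is $\prod_a(\det\cM_a)^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Suppose that $H$ exists. The compact group $\{g\in O(n):gJ=Jg\}$ commutes with $\cC$ and preserves $E$.
After averaging, we may assume that it preserves $H$.

Let $\bK=\kappa(\theta)Z$. By \eqref{sym}, $F$ preserves the subgroup $SO(3)$ acting on
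$e_1,e_2,e_3$. On this subgroup consider the integral $\cH(R)=H(R^T\bK R,R^Te_1)$ and the coordinates
$R=e^{y\wedge e_3}e^{\varphi Z}$. Conjugation by $S_3$ changes the sign of $y$, so
\begin{equation}\label{local}
F(\varphi,y)=\bigl(\varphi+\theta+O(|y|^2),\ L_3y+O(|y|^3)\bigr),\qquad
\cH=\cH_0(\varphi)+\cQ_\varphi(y)+O(|y|^4),
\end{equation}
where $\cQ_\varphi$ is a quadratic form and $L_3=L_3(\varphi+\theta/2)$. The function $\cH_0$ is constant
when $\theta/\pi$ is irrational. By continuity it is constant for every small $\theta$. It follows that
$\cQ_{\varphi+\theta}(L_3y)=\cQ_\varphi(y)$. For $\theta=\pi/j$, therefore, $\cM_3^2$ preserves the form
$\cQ$ at the initial point.

Since $H=E+O(|K|^3)$, the forms $\theta^{-2}\cQ_\varphi$ converge uniformly, as $\theta\to0$, to the
quadratic part $\cQ^0_\varphi$ of the function
\[
\tfrac12\langle\bK_0,(I_R+\Pi)^{-1}\bK_0\rangle,\qquad \bK_0=(\lambda+D)Z=(I_Q+\Pi)Z,\qquad Q=e^{\varphi Z}.
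\]
With $X=I_R-I_Q$, this function equals
\[
\mathrm{const}-\tfrac12\langle XZ,Z\rangle+\tfrac12\langle XZ,(I_Q+\Pi)^{-1}XZ\rangle+O(|y|^3).
\]
Put $v=Zy$ and $\Delta=\lambda-J_3-N$. By \eqref{dI}, $XZ=-(\Delta v)\wedge e_3+O(|y|^2)$. Next,
\[
e^{-y\wedge e_3}Ze^{y\wedge e_3}=\bigl(1-\tfrac12|v|^2\bigr)Z+v\wedge e_3+O(|y|^3),
\]
which gives $\langle XZ,Z\rangle=-v\cdot\Delta v+O(|y|^3)$. Using $\cA_3+\Delta=B$, we find
\begin{equation}\label{Q0}
2\cQ^0_\varphi(y)=v\cdot(\Delta+\Delta\cA_3^{-1}\Delta)v,\qquad
\Delta+\Delta\cA_3^{-1}\Delta=B\cA_3^{-1}\Delta .
\end{equation}
So $\cQ^0$ has the same rank as $\Delta$, whose eigenvalues are $J_2-J_3$ and $J_1-J_3$.

If $J_1<J_2<J_3$, then $\cQ$ is nondegenerate for small $\theta$. Hence $\det\cM_3^2=\pm1$, contrary to
Proposition~\ref{P1}.

Otherwise $J_3=J_l$ with $l=1$ or $l=2$. Then $\Delta$ has rank one, and $\cQ\ne0$ for small $\theta$.
Let $g_t$ be the rotations of the plane of $e_l,e_3$. The maps $R\mapsto Rg_t$ commute with $F$ and preserve
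$\cH$. So they move our periodic point along a curve of fixed points of $F^{2j}$ that are critical for
$\cH$. The tangent vector $y_*\in V_3$ of this curve is nonzero, is fixed by $\cM_3^2$, and lies in the
kernel of $\cQ$. On the line $V_3/\R y_*$ the operator $\cM_3^2$ preserves a nonzero quadratic form, so it
acts as $\pm1$. Again $\det\cM_3^2=\pm1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
Now $n=3$ and $J_1<J_2<J_3$. By Lemma~\ref{L3}, $L_3=1+\theta\cA_3^{-1}BZ+O(\theta^2)$. Therefore, as
$j\to\infty$, the matrix $\cM_3$ tends to the monodromy $\cM$ over $[0,\pi]$ of the equation
\begin{equation}\label{var}
\cA_3(\varphi)\,Y'=BZY .
\end{equation}
By consistency this is the variational equation of the continuous problem, so it preserves $\cQ^0$.
The form \eqref{Q0} is negative definite, because $0<-\Delta<\cA_3$. Thus the only possible real eigenvalues
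of $\cM$ are $\pm1$.

Suppose that one of them occurs. The substitution $Y=e^{\varphi Z}z$ then gives a nonzero
$2\pi$-periodic solution of
\[
\hat\cA z'=\Delta_0Zz,\qquad \hat\cA=e^{-\varphi Z}\cA_3e^{\varphi Z}\ge J_3,\qquad
\Delta_0=\diag(J_2-J_3,\,J_1-J_3).
\]
Multiply by $z'$ and integrate over $[0,2\pi]$. By Wirtinger's inequality,
$|\int z_1z_2'|\le\frac12\int|z'|^2$, and so
\[
J_3\int|z'|^2\le(\lambda-2J_3)\int z_1z_2'\le\Bigl(J_3-\frac\lambda2\Bigr)\int|z'|^2 .
\]
Hence $z'=0$, and then $z=0$, a contradiction.

So $\cM$ has non-real eigenvalues, and the same is true of $\cM_3$ for large $j$. By Proposition~\ref{P1},
the eigenvalues of $\cM_3$ lie strictly inside the unit circle. Near the periodic point, and in a suitable
norm, $F^{2j}$ contracts $y$ by a fixed factor, while by \eqref{local} it changes $\varphi$ by only
$O(|y|^2)$. Therefore all trajectories that start nearby converge to periodic orbits on the circle $y=0$.
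In vector notation, the corresponding momentum level is
\[
\Sigma_j=\{K\cdot\gamma=0,\ |K|=\kappa(\pi/j)\}\cong SO(3).
\]

Every continuous integral is constant on the circle $y=0$, by the argument used for $\cH_0$.
It is then constant on an open subset of $\Sigma_j$. So \emph{every analytic integral is constant on
$\Sigma_j$}.

Let $H$ be an analytic integral, and let $\bar H$ be its average over the action of $SO(3)$.
Suppose that $H\ne\bar H$. Write $H-\bar H=(K\cdot\gamma)^pH_1$, where $p\ge0$ and the analytic function $H_1$
does not vanish identically on the smooth connected hypersurface $K\cdot\gamma=0$. By continuity, $H_1$ is
an integral with zero average on every momentum level. Hence it vanishes on $\Sigma_j$ for all large even
$j$. If $K\cdot\gamma=0$ and $K\ne0$, the zeros of the analytic function $t\mapsto H_1(tK,\gamma)$ then
accumulate at $t=0$. So $H_1$ vanishes on the whole hypersurface, a contradiction. Thus $H=\bar H$.
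\end{proof}

\begin{remark}
The difference between \eqref{mon} and $1$ is exponentially small in $1/\theta$, so it does not appear in
any expansion in powers of the time step. Theorem~\ref{T2} is thus compatible with the good long-time
behavior of reversible nonholonomic integrators discussed in \cite{MoV}.
\end{remark}

\begin{remark}
The same computation explains the square roots in \eqref{new}. Let $J_1,J_2,J_3$ be distinct. Consider any
model \eqref{model} that preserves $E$, respects the reflections of the principal axes, and rotates the
circle of steady rolling through a constant small angle $\theta\ne0$. The invariance of \eqref{Q0} gives
$(\det L_3)^2=\det\cA_3(\varphi+\theta)/\det\cA_3(\varphi)$. By \eqref{detA}, the right-hand side has simple
zeros as a rational function of $e^{i\varphi}$. Hence $\det L_3$ is not rational, and $\ell$ and $c$ cannot
both be rational functions.
\end{remark}

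\section{The three-dimensional ball with vertical momentum}

We return to Fedorov's model \eqref{MV}, \eqref{cF} with $n=3$, and identify $so(3)$ with $\R^3$. Put
\[
\Lambda=\diag(J_2+J_3+D,\ J_1+J_3+D,\ J_1+J_2+D),\qquad A=\Lambda^{-1}.
\]
The sphere $K=h\gamma$, $h=\mathrm{const}$, is invariant, and $\cC$ restricts to a map
$\cG_h\colon S^2\to S^2$. Theorem~\ref{T2} says nothing about this map. Indeed, it has the integral
$\gamma\cdot A\gamma$, whose levels are elliptic curves \cite{Fed}.

Let $(q_0,\bq)$ be the Euler parameters of $\Omega$. From \eqref{pm} we get
$M=2q_0I\bq+2\bq\times I\bq$ and $\tilde M=2q_0I\bq-2\bq\times I\bq$. The second term of \eqref{K} is
$2Dq_0(\bq-(\gamma\cdot\bq)\gamma)$. Therefore the conditions $K=h\gamma$ and $\tilde K=h\tilde\gamma$ read
\[
\sigma\gamma=2q_0\Lambda\bq+2\bq\times\Lambda\bq,\qquad
\sigma\tilde\gamma=2q_0\Lambda\bq-2\bq\times\Lambda\bq,\qquad \sigma=h+2Dq_0\,\gamma\cdot\bq .
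\]
Put $\bar\gamma=(\gamma+\tilde\gamma)/2$ and $\varkappa=\sigma/q_0^2$. Then $2q_0\bq=\sigma A\bar\gamma$.
Using also $\gamma\cdot\bq=\bar\gamma\cdot\bq$ and $q_0^2+|\bq|^2=1$, we obtain a version of the symmetric
form found in \cite{Fed}:
\begin{equation}\label{vert}
\tilde\gamma-\gamma=\varkappa\,\bar\gamma\times A\bar\gamma,\qquad
\sigma=\frac{\varkappa}{1+\frac14\varkappa^2|A\bar\gamma|^2},\qquad
\sigma\,(1-D\,\bar\gamma\cdot A\bar\gamma)=h .
\end{equation}
These equations involve only $\Lambda$, $D$ and $h$. We keep $\Lambda$ fixed and let $D$ vary.
At $D=0$ they give the Moser--Veselov top, which preserves area.

\begin{theorem}\label{T3}
Let $\Lambda$ have distinct eigenvalues, and let $0<D_0<\min\Lambda_i$. There is $h_0>0$ such that, for each
$h$ with $0<|h|<h_0$, the map $\cG_h$ has an invariant measure with a continuous positive density on $S^2$
for at most finitely many $D\in[0,D_0]$.
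\end{theorem}

Since $\cG_{-h}=\cG_h^{-1}$, we may take $h>0$. Number the axes so that $A_1<A_2<A_3$. The obstruction lies
on the level $\gamma\cdot A\gamma=A_2$, where the elliptic curve degenerates.

{\bf The map on the separatrix.}
Choose a unit vector $\bn\perp e_2$ with $\bn\cdot A\bn=A_2$ and $\bn\times A\bn=\nu e_2$, $\nu>0$. Then
\begin{equation}\label{plane}
x\times Ax=\nu\alpha(\alpha e_2-\beta\bn),\qquad |Ax|^2=A_2^2|x|^2+\nu^2\alpha^2
\qquad\text{for } x=\alpha\bn+\beta e_2 .
\end{equation}
The arc $\gamma(u)=\bn\sech u+e_2\tanh u$, $u\in\R$, is a separatrix joining $-e_2$ to $e_2$.
It is invariant, because $\cG_h$ preserves $\gamma\cdot A\gamma$ and depends continuously on $h$, with
$\cG_0$ the identity. Write $\cG_h(\gamma(u))=\gamma(u+\tau)$.

\begin{proposition}\label{P2}
Put $a=DA_2$. The increment $\tau$ is positive and satisfies
\begin{equation}\label{sep}
g_a(\tau):=h\nu\coth^2\frac\tau2-2(1-a)\coth\frac\tau2+\frac{hA_2^2}\nu
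=a\bigl(\tanh(u+\tau)-\tanh u\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=\tau/2$, $\bar u=u+\delta$, $t=\tanh\delta$ and
$p=\cosh u\cosh(u+\tau)=\cosh^2\bar u+\sinh^2\delta$. Then $\bar\gamma=\alpha\bn+\beta e_2$, where
\[
\alpha=\frac{\cosh\bar u\cosh\delta}p,\qquad |\bar\gamma|^2=\frac{\cosh^2\bar u}p,\qquad
d:=\tanh(u+\tau)-\tanh u=\frac{\sinh2\delta}p .
\]
It follows that $1-|\bar\gamma|^2=td/2=t^2\alpha^2/|\bar\gamma|^2$.

The $e_2$-component of the first equation in \eqref{vert} is $d=\varkappa\nu\alpha^2$. Since $\varkappa$ has the
sign of $h$, this gives $\tau>0$. It also gives $\varkappa=2t/(\nu|\bar\gamma|^2)$. By \eqref{plane} and the
second equation in \eqref{vert},
\[
1+\tfrac14\varkappa^2|A\bar\gamma|^2=\frac{1+t^2A_2^2/\nu^2}{|\bar\gamma|^2},\qquad
\sigma=\frac{2\nu t}{\nu^2+A_2^2t^2}.
\]
Since $\bar\gamma\cdot A\bar\gamma=A_2|\bar\gamma|^2$, the third equation becomes $h/\sigma=1-a+atd/2$.
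This is \eqref{sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The parameter $a$ ranges over $[0,a_0]$, where $a_0=D_0A_2<1$. For small $h$, the quadratic polynomial in
$\coth(\tau/2)$ that defines $g_a$ is negative at $1$ for all these $a$. Hence $g_a$ has a unique positive
zero $\tau_0=\tau_0(a)$, and on $(0,\tau_0]$ we have $g_a'<0$ and $g_a''>0$. Let $\tau=\tau_0+\phi_a(s)$ be the
inverse of $s=g_a(\tau)$. It is analytic in $(a,s)$, with $\phi_a(0)=0$ and $\phi_a''(0)>0$.

Equation \eqref{sep} has a unique positive solution $\tau$, which is analytic in $(u,a)$.
For the orbit $(u_k)_{k\in\mathbb Z}$ with $u_0=u$, put $d_k=\tanh u_{k+1}-\tanh u_k$ and
\begin{equation}\label{T}
T(u,a)=\sum_{k\in\mathbb Z}(u_{k+1}-u_k-\tau_0)=\sum_{k\in\mathbb Z}\phi_a(ad_k).
\end{equation}
This is a form of the Mather invariant of an interval diffeomorphism (see \cite{Yoc}).
Near $u=\pm\infty$, equation \eqref{sep} is holomorphic in $\tau$, $a$ and $e^{\mp2u}$. So
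$\tau-\tau_0=O(e^{\mp2u})$, uniformly for $a$ in a complex neighborhood of $[0,a_0]$. The tails of
\eqref{T} are therefore dominated by geometric series there, and $T$ is analytic in $a\in[0,a_0]$.

\emph{An invariant measure makes $T$ independent of $u$.}
Let $\varrho$ be an invariant density with respect to area. The field $\gamma\times A\gamma$ is, up to a constant
factor, the Hamiltonian field of the integral $\gamma\cdot A\gamma$. Hence $\cG_h$ preserves the field
$\varrho^{-1}\gamma\times A\gamma$. By \eqref{plane}, on the arc this field is $\nu\varrho^{-1}\partial_u$.
So the map of the arc preserves $\varrho\,du$.

In particular $\int_{u_k}^{u_{k+1}}\varrho\,du$ does not depend on $k$. Letting $k\to\pm\infty$, we get
$\varrho(e_2)=\varrho(-e_2)$. For a second orbit $(v_k)$, the integral $\int_{u_k}^{v_k}\varrho\,du$ is also
independent of $k$. Therefore $v_k-u_k$ has the same limit as $k\to+\infty$ and as $k\to-\infty$. The difference
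of these two limits is $T(v_0,a)-T(u_0,a)$, which proves the claim.

\emph{For small $a>0$, $T$ does depend on $u$.}
Since $\sum d_k=2$, formula \eqref{T} gives
\begin{gather*}
T(u,a)=2a\phi_a'(0)+\tfrac12a^2\phi_0''(0)\,S(u)+O(a^3),\\
S(u)=\sum_{k\in\mathbb Z}\bigl(\tanh(u+(k+1)\tau_0)-\tanh(u+k\tau_0)\bigr)^2,\qquad \tau_0=\tau_0(0).
\end{gather*}
As usual for Melnikov sums \cite{DR}, we look at the complex poles. The function $S$ is meromorphic in
$\mathbb C$. At $u=i\pi/2$ only the terms $k=0$ and $k=-1$ are singular, and together they give a double pole with
leading coefficient $2$. Hence there are real $u$, $v$ with $S(u)\ne S(v)$.

The analytic function $a\mapsto T(u,a)-T(v,a)$ is then not identically zero, so it has finitely many zeros in
$[0,a_0]$. By the claim, an invariant measure can exist only at these zeros.
\end{proof}

\section{Concluding remarks}

The loss of energy in the model of \cite{Fed} is due to its constraint, since the same Lagrangian with the
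constraint \eqref{new} conserves the energy exactly in every dimension. Within the symmetric right-invariant
class no choice of Lagrangian or constraint can do this, even with a modified energy, unless the mass tensor is
scalar.

Two questions remain. First, we have not determined whether the map of Theorem~\ref{T1} has an invariant measure.
The test of Section~5 does not exclude one: when the $J_i$ are distinct, conservation of energy forces
$|\det\cM_a|=1$. Second, we do not know whether exceptional values $D>0$ actually occur in Theorem~\ref{T3}.

\end{document}
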